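\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}
\title{A hardness theorem for the Tutte polynomial\\ of unit interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Write $T(G;x,y)$ for the Tutte polynomial of a graph $G$. For fixed rational $x$ and $y$ with $(x-1)(y-1)\ne1$ and $y\notin\{-1,0,1\}$, the evaluation of $T(G;x,y)$ is \#P-hard even when $G$ is a unit interval graph. So the Tutte polynomial is hard on this class, as are all-terminal reliability and the Ising and Potts partition functions. The corresponding fact for perfect matchings was recently proved by Liu and Meng. The proof given here extrapolates to graphs in which some cliques have a negative number of vertices. Such cliques have a signed combinatorial meaning, and they cancel the unwanted edges that a unit interval graph is forced to have.
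\end{abstract}

\section{Introduction}
\label{sec-intro}

If Pascal's triangle is continued upward, the row numbered $-1$ reads $1,-1,1,-1,\dots$. Convolve a finite sequence with this row, and after a few terms the result settles down, apart from sign. Thus $1,5,6$ becomes
$$1,\ 4,\ 2,\ -2,\ 2,\ -2,\ \dots,$$
while $1,3,2$ becomes $1,2,0,0,0,\dots$. We will see that this small fact about sets with $-1$ elements is enough to make hard counting problems fit inside a very rigid class of graphs.

A \emph{unit interval graph} is the intersection graph of finitely many intervals of equal length on a line. The Tutte polynomial of a connected graph $G$ with $n$ vertices and edge set $E$ is
$$T(G;x,y)=\sum_{F\subseteq E}(x-1)^{c(F)-1}(y-1)^{|F|+c(F)-n},$$
where $c(F)$ is the number of components of the spanning subgraph with edge set $F$. Our result is the following, with hardness meant in the sense of polynomial-time Turing reductions.
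\begin{quote}
\textbf{Theorem.} \emph{Fix rational numbers $x,y$ with $(x-1)(y-1)\neq1$ and $y\notin\{-1,0,1\}$. Then it is \#P-hard to compute $T(G;x,y)$ for connected unit interval graphs $G$.}
\end{quote}

By the usual interpretations of the Tutte polynomial, each of the following is therefore \#P-hard on unit interval graphs:
\begin{itemize}
\item the probability that the graph stays connected when its edges fail independently with a fixed rational probability $\rho\in(0,1)$, which corresponds to the point $(1,1/\rho)$;
\item the number of connected spanning subgraphs, of strongly connected orientations, and of nowhere-zero $\mathbb Z_k$-flows for fixed $k\ge3$, which correspond to $(1,2)$, $(0,2)$ and $(0,1-k)$;
\item the partition function of the Potts model with a fixed number $q\ge2$ of colors and a fixed positive rational edge weight $y\ne1$, and hence (taking $q=2$) the number of cuts of a given size.
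\end{itemize}
Two of the exclusions in the theorem are necessary unless $\mathrm{FP}=\#\mathrm{P}$. The hyperbola $(x-1)(y-1)=1$ is easy for all graphs. The line $y=0$ gives the chromatic polynomial, which for a unit interval graph is an explicit product of linear factors. I do not classify the lines $y=\pm1$; in particular, the count of forests, $T(G;2,1)$, remains open.

Jaeger, Vertigan and Welsh \cite{JVW} showed that for general graphs every rational point is hard, apart from the hyperbola and the four points $(1,1)$, $(-1,-1)$, $(0,-1)$, $(-1,0)$. Vertigan \cite{Ve} gave the classification for planar graphs. These proofs replace edges by paths or by bundles of parallel edges, and neither operation preserves our class. Gebauer and Okamoto \cite{GO} proved hardness for chordal graphs by way of counting forests. For unit interval graphs they gave an exponential-time algorithm for the Tutte polynomial and left its complexity unresolved. The Tutte polynomial determines the size of a maximum cut, which is NP-hard to find in interval graphs \cite{ABMR}, even when the intervals have only two lengths \cite{BR}. For a single length, however, the complexity of maximum cut is to my knowledge still unknown.

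The closest earlier result is that of Liu and Meng \cite{LM}, who proved that counting perfect matchings in unit interval graphs is \#P-complete (see \cite{DM} for the background to that question). The number of perfect matchings is not a Tutte invariant, and their theorem is not used here.

The method comes from Propp's reciprocity theorem for domino tilings \cite{Pr}. Propp runs a linear recurrence backward, interprets the values at negative length as signed counts, and shows that a strip of negative length cancels an ordinary strip adjoined to it. I will do the same with the number of vertices in a clique in place of the length of a strip. The other ingredients are standard: interpolation in the manner of Valiant \cite{Va}, the low-temperature expansion of the Potts model, and the arrangement of a unit interval graph in layers (see for instance \cite{Lo}). The hard problem we start from is supplied by Guo and Williams \cite{GW}: it is \#P-hard to count the Eulerian orientations of a planar 4-regular multigraph, that is, the orientations in which every vertex has equal indegree and outdegree.

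\section{Signed cliques}
\label{sec-signed}

From now on $x$ and $y$ are as in the theorem, and $q=(x-1)(y-1)$, so that $q\ne1$.

By a \emph{template} I mean a finite set $H$ of \emph{cells}, together with a positive integer position $\pos(c)$ for each cell and a positive integer $m$, the \emph{reach}. Two cells are \emph{neighbors} if their positions differ by at most $m$. Every cell is its own neighbor, and distinct cells may share a position. The template is \emph{connected} if the neighbor relation is.

Given a vector $k=(k_c)_{c\in H}$ of non-negative integers, let $H(k)$ be the graph with $k_c$ vertices in cell $c$, two distinct vertices being adjacent when their cells are neighbors. Each cell becomes a clique, and the intervals $[\pos(c),\pos(c)+m]$ show that $H(k)$ is a unit interval graph. For integer vectors $j$ and $k$, put
$$(Ak)_c=\sum_{c'\text{ a neighbor of }c}k_{c'},\qquad \ip jk=j\cdot Ak,\qquad |j|=\sum_c j_c,\qquad \binom kj=\prod_c\binom{k_c}{j_c}.$$
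The form $\ip\cdot\cdot$ is symmetric. There are $\binom kj$ ways to choose $j_c$ vertices from each cell $c$ of $H(k)$, and the number of edges leaving the chosen set is $\ip j{k-j}$.

We will allow a cell to have a negative size $\kappa_c$. Then $\binom{\kappa_c}{j_c}$ counts the multisets of size $j_c$ drawn from $-\kappa_c$ elements, each with sign $(-1)^{j_c}$; this is the most basic combinatorial reciprocity law \cite{St}. In particular, from a cell of size $-1$ one may choose any number of vertices, in just one way, at the cost of one minus sign for each. For integer vectors $\kappa$ and $e$ and an integer $N\ge0$, define the signed count
\begin{equation}\label{gamma}
\Gamma(H,\kappa,e,N)=\sum_{|j|=N}\binom\kappa j\,y^{\,e\cdot j+\ip jj}.
\end{equation}
Here and below, $j$ runs over vectors of non-negative integers. For $\kappa\ge0$ and $e=-A\kappa$, this is the sum of $y^{-(\text{number of edges leaving }X)}$ over the $N$-element vertex sets $X$ of $H(\kappa)$. So $\Gamma$ is an Ising partition function, extended to cliques of arbitrary integer size.

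We will show that an oracle for $T(G;x,y)$ on connected unit interval graphs allows one to compute $\Gamma$ for connected templates, and then that $\Gamma$ is \#P-hard. In all the auxiliary problems the input integers are written in unary, and $\sigma$ denotes the length of the input. Constants and polynomial bounds may depend on $x$ and $y$.

Since $y\notin\{-1,0,1\}$, there are absolute values $|\cdot|_+$ and $|\cdot|_-$ on $\mathbb Q$ with
$$|y|_+>1,\qquad |y|_-<1.$$
One is the usual absolute value. The other is $p$-adic, for a prime $p$ dividing the numerator or the denominator of $y$ as appropriate.

Either absolute value can be used for \emph{rounding}, in the following sense. Suppose we know positive integers $D\le R$ such that $D\alpha$ is an integer in $[-R,R]$. Then $\alpha$ can be found in polynomial time from any rational $\beta$ with
\begin{equation}\label{round}
|\alpha-\beta|_\pm<1/(2R^2).
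\end{equation}
Indeed, $|D\alpha-D\beta|_\pm<1/(2R)$. In the usual case $D\alpha$ is the integer nearest to $D\beta$. In the $p$-adic case $D\beta$ determines $D\alpha$ modulo a power of $p$ exceeding $2R$. The numbers $\alpha$ we round to will be integer combinations of monomials in $y$, $y^{-1}$ and $q$ of polynomially bounded degree, so a suitable denominator $D$ is always known in advance.

\section{Adjunction of cliques}
\label{sec-adjoin}

If two cells have the same position and the same exponent $e_c$, they contribute to (\ref{gamma}) exactly as one cell would whose size is the sum of theirs. This holds regardless of sign, because $(1+u)^a(1+u)^b=(1+u)^{a+b}$. Thus a cell of size $-1$ erases an identical cell of size $1$. We need to know what it does to cells that are not identical to it.

Let $c_0,c_1,\dots,c_\Delta$ be mutual neighbors, where $c_0$ has size $-1$ and the others have size $1$. Fix the choices $j_c$ in all other cells. A vertex chosen from $c_i$ then carries the weight $z_i=y^{e_{c_i}+2a_i}$, where $a_i$ is the number of vertices chosen from those other cells that are neighbors of $c_i$. If $\nu$ vertices in all are chosen from $c_0,\dots,c_\Delta$, their adjacencies with one another contribute a further factor $y^{\nu^2}$. The total weight of these choices is therefore $y^{\nu^2}$ times the coefficient of $u^\nu$ in
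$$\frac{(1+z_1u)\cdots(1+z_\Delta u)}{1+z_0u}.$$
The first example in the introduction has $z_0=1$, $z_1=2$, $z_2=3$, and from $\nu=2$ onward the coefficient is $(-1)^\nu(1-2)(1-3)$.

In general, write the numerator as $\sum_{i=0}^{\Delta}\phi_iu^i$. For $\nu\ge\Delta$ the coefficient of $u^\nu$ is $\sum_{i=0}^\Delta\phi_i(-z_0)^{\nu-i}$, so the total weight is
\begin{equation}\label{cancel}
y^{\nu^2}(-z_0)^\nu\prod_{i=1}^\Delta\Bigl(1-\frac{z_i}{z_0}\Bigr)\qquad(\nu\ge\Delta).
\end{equation}
Each of $c_1,\dots,c_\Delta$ now contributes a factor of its own, as though these cells were not adjacent. Moreover, the whole expression vanishes if some $z_i$ equals $z_0$. This will let us forbid any configurations we please of a suitable kind.

\section{Recurrence relations}
\label{sec-recur}

The oracle only accepts graphs whose cells have non-negative size. To reach negative sizes, we let all the sizes grow linearly in a parameter $K$. Up to a very small error, the resulting values form a sum of polynomials in $K$ times exponentials, and so satisfy a linear recurrence. We will identify the polynomials and run them back to $K=0$.

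For a partition $\pi$ of the vertices of a non-empty graph $G$, let $|\pi|$ be the number of blocks and let $b(\pi)$ be the number of edges joining different blocks. Put
$$W_q(G)=\sum_\pi(q-1)(q-2)\cdots(q-|\pi|+1)\,y^{-b(\pi)}.$$
If $q$ is a positive integer, then $q\,y^{|E|}W_q(G)$ and $\sum_{F\subseteq E}q^{c(F)}(y-1)^{|F|}$ both count the $q$-colorings of $G$ with weight $y$ for each monochromatic edge \cite{FK}. Hence they agree as polynomials in $q$. Cancelling a factor of $q$, we find that for connected $G$ with $n$ vertices
$$W_q(G)=y^{-|E|}(y-1)^{n-1}T(G;x,y),$$
and this is valid at $q=0$ too. So the oracle computes $W_q$.

We first check that only partitions with one very large block matter. Let $H$ be a connected template with $r$ cells, let $k_c\ge K\ge1$ for every $c$, and let $n=|k|$. For a partition $\pi$ of $H(k)$, let $\ell(\pi)$ be $n$ minus the size of a largest block. I claim that
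\begin{equation}\label{expand}
b(\pi)\ge\ell(\pi)\,\frac{K^2}{2rn}.
\end{equation}
To see this, let $\delta(c,c')$ be the probability that independent uniform vertices of the cells $c$ and $c'$ lie in different blocks. This quantity obeys the triangle inequality, and it is at most $2b(\pi)/K^2$ when $c$ and $c'$ are neighbors. By connectedness it is at most $2rb(\pi)/K^2$ for all $c,c'$. So at most $2rn^2b(\pi)/K^2$ ordered pairs of vertices lie in different blocks. But there are at least $n\ell(\pi)$ such pairs, and (\ref{expand}) follows.

At most $n^{2\ell}$ partitions have $\ell(\pi)=\ell$. In $W_q$, and also in $W_{q-1}$, the coefficient of such a partition is a product of at most $\ell$ factors $q-i$ with $1\le i\le n$. Hence in either sum the terms with $\ell(\pi)=\ell$ have total absolute value at most $\theta^\ell$, where
\begin{equation}\label{theta}
\theta=n^2\,(n+|q|_+)\,|y|_+^{-K^2/(2rn)}.
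\end{equation}

The vertices outside the large block form a graph $H(j)$, and their partitions $\rho$ contribute the factor
$$Y(j)=\sum_\rho(q-1)(q-2)\cdots(q-|\rho|)\,y^{-b(\rho)}.$$
Thus $Y(0)=1$, and $Y(j)=(q-1)W_{q-1}(H(j))$ for $j\neq0$. Now let $a$ and $\kappa$ be integer vectors with every $a_c\ge2$, and for $i\ge0$ define
\begin{equation}\label{poly}
P_i(K)=\sum_{\ip ja=i}\binom{Ka+\kappa}{j}\,y^{-\ip j{\kappa-j}}\,Y(j).
\end{equation}
Since $|j|\le\ip ja$, the sum is finite, and $P_i$ is a polynomial in $K$ of degree at most $i$.
\begin{quote}
\textbf{(A)} \emph{Given a connected template $H$, vectors $a$ and $\kappa$ as above, and an integer $I\ge0$, one can compute $P_0,\dots,P_I$ in polynomial time using the oracle.}
\end{quote}

For the proof, put $C=\sum_c(a_c+1)$ and $U=2rC(I+1)$. Take $K$ larger than $2U$ and larger than every $|\kappa_c|$, and set $k=Ka+\kappa$. Then $k_c\ge K$ for all $c$, and $n\le CK$. Call a quantity \emph{moderate} if it is at most $K^{\varphi(\sigma)}$ for a fixed polynomial $\varphi$.

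Once $K$ passes a threshold polynomial in $\sigma$, we have $\theta\le1/2$. The partitions with $\ell(\pi)>U$ then contribute to $W_q(H(k))$ at most
$$\theta^U\le\bigl(n^2(n+|q|_+)\bigr)^U\,|y|_+^{-(I+1)K}$$
in absolute value, and the first factor on the right is moderate. Since $n>2U$, the partitions with $\ell(\pi)\le U$ correspond bijectively to pairs consisting of a set of at most $U$ vertices and a partition of that set. So they contribute exactly
$$\sum_{|j|\le U}\binom kj y^{-\ip j{k-j}}\,Y(j)=\sum_{|j|\le U}y^{-K\ip ja}\binom{Ka+\kappa}{j}y^{-\ip j{\kappa-j}}\,Y(j).$$
Every $j$ with $\ip ja\le I$ occurs here, because $I\le U$. The number of terms is moderate, and so is the absolute value of each factor other than $y^{-K\ip ja}$. Therefore
\begin{equation}\label{digits}
W_q(H(k))=\sum_{i=0}^IP_i(K)\,y^{-iK}+\varepsilon,
\end{equation}
where $|\varepsilon|_+$ is at most a moderate quantity times $|y|_+^{-(I+1)K}$.

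For $i\le I$, the number $P_i(K)$ has a known moderate denominator, and both its usual absolute value and $|P_i(K)|_+$ are moderate. Suppose $P_0(K),\dots,P_{i-1}(K)$ have been found. Subtracting their terms from (\ref{digits}) and multiplying by $y^{iK}$, we obtain $P_i(K)$ with an error of at most a moderate quantity times $|y|_+^{-K}$. For all $K$ beyond a polynomial threshold this error satisfies (\ref{round}), so rounding gives $P_i(K)$ exactly. Doing this for $I+1$ consecutive values of $K$ and interpolating proves (A).

Setting $K=0$ in (\ref{poly}) gives the cells the sizes $\kappa_c$, which may be negative. The vector $a$ survives only in the condition $\ip ja=i$, and we can use it to record any linear statistic of $j$.
\begin{quote}
\textbf{(B)} \emph{Given any template $H$, integer vectors $\kappa$ and $d$, and an integer $N\ge0$, one can compute in polynomial time, using the oracle, the Laurent polynomial}
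$$\Psi(w)=\sum_{|j|=N}\binom\kappa j\,y^{-\ip j{\kappa-j}}\,Y(j)\,w^{d\cdot j}.$$
\end{quote}

Adding a constant to all the $d_c$ only multiplies $\Psi$ by a power of $w$, so we may assume $d\ge0$. Let $d_*$ be the largest entry of $d$. We may also assume that the positions are distinct. For if we number the cells $1,\dots,r$, move cell number $i$ from position $s$ to position $2rs+i$, and change the reach from $m$ to $2rm+r$, the neighbor relation is unchanged.

Say the positions lie in $[1,R]$, and write $m$ again for the reach. Add cells with $\kappa_c=d_c=0$ until there is exactly one cell at each integer in $[1-m,R+m]$. (A translation afterward restores positivity of the positions.) The enlarged template is connected. It has the same $\Psi$, since $\binom0i=0$ for $i>0$. Index its cells by their positions, put $\beta_s=0$ for $s\le m$, and define
$$\beta_{s+m}=\beta_{s-m-1}+d_s-d_{s-1}\qquad(1\le s\le R).$$
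By induction on $s$ we have $(A\beta)_s=d_s$ for $1\le s\le R$. Also $|\beta_s|\le Rd_*$ for all $s$. Now take
$$a_s=(R+N)d_*+2+\beta_s,\qquad \Lambda=(2m+1)\bigl((R+N)d_*+2\bigr).$$
Then $a_s\ge2$ for every cell, $\Lambda>Nd_*$, and $(Aa)_s=\Lambda+d_s$ for $1\le s\le R$.

Only vectors $j$ supported on the original cells contribute to $P_i(0)$, and for these $\ip ja=\Lambda|j|+d\cdot j$. Suppose this equals $\Lambda N+D$ with $0\le D<\Lambda$. Then $|j|\le N$, so $d\cdot j<\Lambda$, and hence $|j|=N$ and $d\cdot j=D$. Thus the coefficient of $w^D$ in $\Psi$ is $P_{\Lambda N+D}(0)$, and (B) follows from (A).

\section{Two colors}
\label{sec-two}

When $q=2$ every $Y(j)$ equals $1$, and (B) already gives $\Gamma$. For other $q$ we must remove the factor $Y(j)$. We do so by forcing many extra vertices into the chosen set, which then tends to form a single block.
\begin{quote}
\textbf{(C)} \emph{For connected templates $H$, one can compute $\Gamma(H,\kappa,e,N)$ in polynomial time using the oracle.}
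\end{quote}

Let $H$ have $r$ cells, and let $K\ge\max(N,1)$ be an integer to be chosen. Give each cell $c$ a twin at the same position, of size $K$. With $\one$ denoting the all-ones vector on $H$, put
$$d_c=e_c+(A\kappa)_c-K(A\one)_c\quad(c\in H),\qquad N'=N+rK,\qquad B=N'\max_{c\in H}|d_c|,$$
where $A$ refers to $H$. Give every twin the $d$-value $2B+1$, and apply (B) to the doubled template with $N'$ in place of $N$.

At most $rK$ vertices can be chosen from the twins, and the original cells contribute an amount in $[-B,B]$ to the exponent of $w$. Hence this exponent is at least $(2B+1)rK-B$ precisely when all $rK$ twin vertices are chosen. Keep only those terms, divide by $w^{(2B+1)rK}$, and set $w=y$. The result is
$$\sum_{|j|=N}\binom\kappa j\,y^{-\ip{j+K\one}{\kappa-j}+d\cdot j}\,Y(j+K\one),$$
with $j$ now indexed by $H$. By the choice of $d$, the exponent of $y$ equals $e\cdot j+\ip jj-K\ip\one\kappa$. Multiplying by $y^{K\ip\one\kappa}/(q-1)$, which is possible because $q\neq1$, we obtain
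\begin{equation}\label{almost}
\sum_{|j|=N}\binom\kappa j\,y^{\,e\cdot j+\ip jj}\;W_{q-1}\bigl(H(j+K\one)\bigr).
\end{equation}

Each graph in (\ref{almost}) has at least $K$ vertices in every cell, and $n=N+rK\le2rK$ vertices in all. The one-block partition contributes $1$ to $W_{q-1}$. So by (\ref{theta}),
$$\bigl|W_{q-1}(H(j+K\one))-1\bigr|_+\le2\theta,\qquad \theta\le n^2(n+|q|_+)\,|y|_+^{-K/(4r^2)},$$
as soon as $\theta\le1/2$. The terms of $\Gamma$ do not depend on $K$. Their number, their absolute values (usual and $|\cdot|_+$), and a known common denominator are all at most $2^{\varphi(\sigma)}$ for a fixed polynomial $\varphi$. Hence for a suitable $K$ polynomial in $\sigma$, the sum (\ref{almost}) is close enough to $\Gamma$ for rounding. This proves (C).

\section{Hardness}
\label{sec-hard}

It remains to count Eulerian orientations by means of $\Gamma$. Start with a planar 4-regular multigraph, which we may take to be connected. Subdividing an edge does not change the number of Eulerian orientations (a loop being regarded as having two orientations), so we may make the graph simple. Draw it in polynomial time with straight edges on an integer grid \cite{FPP}, and shear the drawing so that the vertices have distinct heights. Then draw a horizontal line through each vertex, and subdivide the edges wherever they cross these lines.

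We now have a connected plane graph $G$ of polynomial size, with all degrees even. Its vertices lie on levels $1,\dots,L$, where $L\ge2$, and each of its $g$ edges joins consecutive levels. Let $E_t$ be the set of edges between levels $t$ and $t+1$, ordered from left to right, with $E_0=E_L=\emptyset$. Put $h_t=|E_t|/2$. This is an integer, because every cut in $G$ has even size.

Encode an orientation by writing $s_f=1$ if the edge $f$ points up and $s_f=0$ if it points down, and let $S_t=\sum_{f\in E_t}s_f$. For a vertex $v$ on level $t$, let $E^+(v)\subseteq E_t$ and $E^-(v)\subseteq E_{t-1}$ consist of the edges whose endpoint on level $t$ is $v$ or lies to the left of $v$. Put
$$X_v=\sum_{f\in E^+(v)}s_f-\sum_{f\in E^-(v)}s_f,\qquad \gamma_v=\frac{|E^+(v)|-|E^-(v)|}2 .$$
Both are integers in $[-g,g]$. The total outdegree minus the total indegree of $v$ and the vertices to its left on level $t$ is $2(X_v-\gamma_v)$. So the orientation is Eulerian if and only if $X_v=\gamma_v$ for every $v$. In that case $S_t=h_t$ for every $t$, as one sees by taking $v$ rightmost on each level in turn.

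To see how (\ref{cancel}) will enforce these conditions, consider a vertex $v$ that is alone on its level, with one edge below it and one above. Here $\gamma_v=0$ and $X_v\in\{-1,0,1\}$. Two cells with $z_1/z_0=y^{2(X_v-1)}$ and $z_2/z_0=y^{2(X_v+1)}$ contribute
$$\bigl(1-y^{2(X_v-1)}\bigr)\bigl(1-y^{2(X_v+1)}\bigr),$$
which is zero unless the two edges point the same way.

For the general case, build a template $H$ from the following cells:
\begin{itemize}
\item for each edge, a cell of size $1$ with exponent $0$;
\item for each level $t$, a cell of size $-1$ with exponent $-2h_{t-1}$;
\item for each vertex $v$ on level $t$ and each integer $\xi\in[-g,g]$ other than $\gamma_v$, a cell $(v,\xi)$ of size $1$ with exponent $-2h_{t-1}-2\xi$.
\end{itemize}
The cells of the second and third kinds are the \emph{cells of level $t$}.

To place the cells, list the vertices of a level as $v_1,v_2,\dots$ from left to right, and let an extra symbol $v_0$ stand for the negative cell of that level. Choose real numbers $\alpha(v_i)$ and $\alpha(f)$, increasing along each level and along each $E_t$, such that
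$$\alpha(v_{i-1})<\alpha(f)<\alpha(v_i)\quad\text{whenever $v_i$ is an endpoint of $f$.}$$
This can be done for level $1$, then $E_1$, then level $2$, and so on. Indeed, since edges do not cross, each step only asks us to insert one ordered list into another in a prescribed way. Replace the values of $\alpha$ by their ranks $1,\dots,m$. Put the cells belonging to $v_i$ on level $t$ at position $2tm+\alpha(v_i)$, put the cell of $f\in E_t$ at position $(2t+1)m+\alpha(f)$, and use reach $m$.

The cells of one level are then mutual neighbors, and so are the cells of one $E_t$. A cell belonging to $v_i$ on level $t$ is a neighbor of $f\in E_t$ exactly when $\alpha(f)\le\alpha(v_i)$, and of $f\in E_{t-1}$ exactly when $\alpha(v_i)\le\alpha(f)$. There are no other pairs of neighbors. In other words, the edge cells next to the negative cell of level $t$ are those of $E_{t-1}$, and the edge cells next to $(v,\xi)$ are those of $E^+(v)$ and $E_{t-1}\setminus E^-(v)$. Since $E_1,\dots,E_{L-1}$ are non-empty, $H$ is connected.

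Let $\Delta$ be the largest number of cells of size $1$ on any level. Let $M\ge g+\Delta$ be an integer to be chosen, and consider $\Gamma=\Gamma(H,\kappa,e,N)$ with the sizes and exponents just given and
$$N=LM+g/2.$$
A non-zero term of $\Gamma$ restricts on the edge cells to an orientation $(s_f)$. Let $\nu_t$ be the number of vertices it chooses from the cells of level $t$. Call the term \emph{deficient} if some $\nu_t$ is less than $\Delta$.

First we add up the terms that are not deficient. Fix the orientation and the numbers $\nu_t\ge\Delta$. The edge cells by themselves contribute $y^{\sum_tS_t^2}$. Different levels are not neighbors, so they may be summed over separately. On level $t$, in the notation of section \ref{sec-adjoin}, the negative cell has weight $z_0=y^{2(S_{t-1}-h_{t-1})}$, and the cell $(v,\xi)$ has weight $z_0\,y^{2(X_v-\xi)}$. By (\ref{cancel}), the level contributes
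$$y^{\nu_t^2}(-z_0)^{\nu_t}\prod_{(v,\xi)\text{ on level }t}\bigl(1-y^{2(X_v-\xi)}\bigr).$$
If $X_v\ne\gamma_v$ for some $v$, then the factor with $\xi=X_v$ is zero. So only Eulerian orientations survive. For these, $S_t=h_t$ and $z_0=1$ on every level, and $\sum_t\nu_t=N-g/2=LM$. Writing $\mathrm{EO}(G)$ for the number of Eulerian orientations, we conclude that the non-deficient terms sum to
\begin{equation}\label{main}
(-1)^{LM}\,\Omega\,\Theta\cdot\mathrm{EO}(G),
\end{equation}
where
$$\Omega=y^{\sum_th_t^2}\prod_{(v,\xi)}\bigl(1-y^{2(\gamma_v-\xi)}\bigr),\qquad
\Theta=\sum_{\substack{\nu_1,\dots,\nu_L\ge\Delta\\ \nu_1+\dots+\nu_L=LM}}y^{\nu_1^2+\dots+\nu_L^2}.$$

The number $\Omega$ is non-zero, since $y\notin\{-1,0,1\}$. It does not depend on $M$, and its numerator and denominator have a number of digits polynomial in $g$. The number $\Theta$ is a coefficient of the polynomial $\bigl(\sum_{\nu=\Delta}^{LM}y^{\nu^2}u^\nu\bigr)^L$, so it can be computed in time polynomial in $g$ and $M$. Furthermore
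\begin{equation}\label{lower}
|\Theta|_-\ge|y|_-^{LM^2}.
\end{equation}
To see this, note that the term with every $\nu_t=M$ has exponent $LM^2$, and that all other terms have larger exponents. This settles the $p$-adic case. For the usual absolute value, all the exponents have the parity of $LM$, so all the terms have the same sign.

Now consider a deficient term. Some $L-1$ of its numbers $\nu_t$ sum to at least $LM-g-\Delta\ge0$. By the Cauchy--Schwarz inequality,
$$\sum_t\nu_t^2\ \ge\ \frac{(LM-g-\Delta)^2}{L-1}\ \ge\ (L+1)M^2-4(g+\Delta)M.$$
The term is plus or minus a power of $y$, and its exponent differs from $\sum_t\nu_t^2$ by at most $g^2+5gN$. The number of terms is at most $(N+1)^r$, where $r$ is the number of cells. Here $N\le(L+1)M$, and $L$, $\Delta$ and $r$ are bounded by polynomials in $g$. Combining these estimates with (\ref{main}) and (\ref{lower}), we get
$$\Bigl|\frac{(-1)^{LM}\,\Gamma}{\Omega\,\Theta}-\mathrm{EO}(G)\Bigr|_-\le2^{\varphi(g)M}\,|y|_-^{M^2}$$
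for a fixed polynomial $\varphi$.

For a suitable $M$ polynomial in $g$, the right-hand side is less than $2^{-2g-1}$. Since $\mathrm{EO}(G)$ is an integer between $0$ and $2^g$, rounding recovers it exactly. By (C), the number $\Gamma$ can be computed in polynomial time with the oracle for $T(\,\cdot\,;x,y)$, and every graph submitted to the oracle is a connected unit interval graph. Together with the result of Guo and Williams quoted in the introduction, this proves the theorem.

\section{Motivation}
\label{sec-motive}

Hardness proofs usually attach small gadgets to a graph. A unit interval graph leaves no room for them, because a new vertex must be adjacent to everything near it, including all the other nearby gadgets. About the only freedom one has is to change how many vertices sit at a given position. It is natural, then, to treat those numbers as variables and to ask what becomes possible when they leave their proper range. In \cite{Pr}, a column of negative length plays the part of the inverse of a transfer matrix. Here a cell of size $-1$ plays the part of the inverse of $1+zu$. Dividing by $1+zu$ amounts, in high degree, to evaluating at $u=-1/z$, and it is this evaluation that separates the gadgets from one another in (\ref{cancel}).

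The two absolute values have physical meanings. With respect to $|\cdot|_+$ the model is a ferromagnet: large cliques take a single color, and that is what allows the extrapolation. With respect to $|\cdot|_-$ it is an antiferromagnet: the chosen vertices spread evenly among the levels, and that is what keeps each level in the range where (\ref{cancel}) holds. A rational edge weight other than $0$ and $\pm1$ has both characters at once.

This also explains the limits of the method. When $y=\pm1$ neither absolute value exists. I expect that these two lines are hard as well, apart from the points that are easy for all graphs, but I have no proof. Nor does the argument decide the complexity of maximum cut on unit interval graphs, since it depends on cancellation between terms of opposite sign.

\end{document}
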